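\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SEP}{\mathrm{SEP}}

\begin{document}

\title[A short proof of the rule of thumb]{A short proof of the rule of
  thumb for riffle shuffles with repeated cards}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  How far from random is a riffle shuffled deck in which many cards
  look alike? The `rule of thumb' of Assaf, Diaconis and Soundararajan
  says that, up to an explicit error, the separation distance depends
  only on the number of cards and the number of types. We give a short
  elementary proof. It repeats a single step, merging two types into
  one, whose cost is estimated by the trapezoidal rule. The resulting
  error bound is smaller than the original one, and it also covers
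  types with only two cards.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:intro}

When a problem has many parameters and its answer barely depends on
most of them, it is natural to ask where the others went. This paper
takes up that question for the Gilbert-Shannon-Reeds model of riffle
shuffling \cite{Gilbert1955,Reeds1976}, applied to a deck with repeated
cards.

Our deck has $n$ cards of $m$ types, with $D_i$ cards of type $i$. It
starts sorted, with type $1$ on top and type $m$ at the bottom. An
\emph{$a$-shuffle} cuts it into $a$ consecutive packets, whose sizes
$A_1,\ldots,A_a$ have probability $a^{-n}\binom{n}{A_1,\ldots,A_a}$,
and then chooses uniformly among the interleavings of these packets.
Bayer and Diaconis \cite{BaDi1992} proved that $k$ ordinary riffle
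shuffles amount to one $2^k$-shuffle, so we consider only a single
$a$-shuffle.

Write $Q_a(w)$ for the chance of obtaining the arrangement of types $w$,
and $U(w)=D_1!\cdots D_m!/n!$ for its chance under the uniform
distribution. The \emph{separation distance} is
\[
  \SEP(a)=1-\min_w \frac{Q_a(w)}{U(w)} .
\]

For distinct cards, separation becomes small after about $2\log_2 n$
shuffles \cite{AlDi1986,BaDi1992}. Conger and Viswanath \cite{CoVi2006}
began the study of repeated cards and identified the least likely
arrangement. Assaf, Diaconis and Soundararajan
\cite[Theorem~4.5]{ADS2009}, \cite[Theorem~1.1]{ADS2011} then found
their \emph{rule of thumb}. Put
\begin{equation}
  \rho(a)=\frac{a^{m-1}}{(n+1)\cdots(n+m-1)}
  \sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}\Big(1-\frac ja\Big)^{n+m-1}.
  \label{eqn:rho}
\end{equation}
They proved that if $D_i\ge d\ge3$ for all $i$, then
$\SEP(a)=1-(1+\eta)\rho(a)$ with
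\begin{equation}
  |\eta|\le\Big(1+\frac{n^2}{3(d-2)(a-m+1)^2}\Big)^{m-1}-1 .
  \label{eqn:old}
\end{equation}

Their proof, given in full in \cite{ADS2011}, is the only one we know
of. It first sums over cuts to obtain an exact formula for $\SEP(a)$,
and rewrites this as an $(m-1)$-fold integral of the shifted sums
\[
  \sum_{a_1+\cdots+a_m=a}(a_1+\xi_1)^{r_1}\cdots(a_m+\xi_m)^{r_m}.
\]
These sums are estimated by Poisson summation for $m=2$ and then by
induction on $m$. The resulting series of error terms is finally
resummed and integrated over the shifts.

We keep their idea of comparing a sum with a beta integral one variable
at a time, but we run the induction on the decks themselves. Merging the
last two types gives a new deck, and the error in doing so is controlled
by that same new deck with two cards removed. The induction hypothesis
applies to both. This removes the auxiliary sums in $m$ variables and
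the series of error terms. Fourier analysis is not needed either: the
error of one merger comes from the trapezoidal rule and completing a
square. We obtain \eqref{eqn:old} with $4(d-1)$ in place of $3(d-2)$,
and for all $d\ge2$.

Section~\ref{sec:count} expresses separation as a count,
Section~\ref{sec:merge} estimates one merger, and Section~\ref{sec:rule}
deduces the rule of thumb. These three sections are self-contained.
Section~\ref{sec:accuracy}, which is not needed for the proof, uses the
same induction to account for the numerical accuracy of the rule.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separation distance as a count}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:count}

For an integer $j\ge0$, let $p_j(x)=x^j/j!$ when $x>0$, and $p_j(x)=0$
when $x\le0$. For $r\ge1$ and a function $f$ vanishing on $(-\infty,0]$,
define
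\[
  T_rf(x)=\sum_{k\ge1}\big(p_r(k)-p_r(k-1)\big)f(x-k).
\]
The sum is finite. To the deck $D=(D_1,\ldots,D_m)$ we attach the
function of a real variable
\[
  N_D=T_{D_1}\cdots T_{D_{m-1}}\,p_{D_m}.
\]

The next result is the exact formula of \cite[Theorem~4.2]{ADS2009} in
recursive form. We read it off from the argument that Conger and
Viswanath \cite[Theorem~2.1]{CoVi2006} use to find the least likely
arrangement.

\begin{proposition}
  For every integer $a\ge1$, we have $1-\SEP(a)=n!\,a^{-n}N_D(a)$.
  \label{prop:count}
\end{proposition}

\begin{proof}
  Mark each position of the shuffled deck with the number of the packet
  that supplied its card. All $a^n$ markings are equally likely. A
  marking determines the shuffle: the sorted deck is dealt into the
  positions marked $1$ from top to bottom, then into those marked $2$,
  and so on.

  Call a marking \emph{strict} for $w$ if, for each $i<m$, every
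  position of type $i$ in $w$ has a smaller mark than every position of
  type $i+1$. Such a marking produces $w$. The number $L_D(a)$ of strict
  markings does not depend on $w$, as we see by permuting positions.
  For the reversed deck, with type $m$ on top and type $1$ at the
  bottom, no other marking will do. Indeed, type $i$ is dealt before
  type $i+1$, so its marks are no larger, and a tie would put a card of
  type $i$ above one of type $i+1$. Hence $\min_wQ_a(w)=a^{-n}L_D(a)$.

  If $m=1$, then $L_D(a)=a^{D_1}$. Otherwise, sorting by the largest
  mark $k$ on a position of type $1$ gives
  \[
    L_D(a)=\sum_{k=1}^{a-1}\big(k^{D_1}-(k-1)^{D_1}\big)
    L_{(D_2,\ldots,D_m)}(a-k).
  \]
  Thus $L_D(a)=D_1!\cdots D_m!\,N_D(a)$, and we divide by $a^nU(w)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Merging two types}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
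\label{sec:merge}

We use the classical error formula for the trapezoidal rule, in a form
that asks only for a lower bound on the second derivative.

\begin{lemma}
  Let $g$ be continuous, piecewise polynomial and compactly supported,
  and let $h\ge0$ be integrable. Suppose that $g''\ge-h$, where an upward
  jump of $g'$ is allowed and counts as a positive point mass of $g''$.
  Then
  \[
    \Big|\sum_{k\in\mathbb Z}g(k)-\int g\,\Big|\le\frac18\int h .
  \]
  \label{lem:trap}
\end{lemma}

\begin{proof}
  Let $K(y)=\frac12\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part
  of $y$. Integrating by parts twice on each interval $[k,k+1]$ shows
  that $E=\sum g(k)-\int g$ equals $\int Kg''$. Since $\int g''=0$, we
  also have $-E=\int(\frac18-K)g''$. Both $K$ and $\frac18-K$ take values
  in $[0,\frac18]$, so both $E$ and $-E$ are at least $-\frac18\int h$.
\end{proof}

Now let $B$ be the averaging operator
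\[
  Bf(x)=\int_0^1f(x-u)\,du .
\]
A deck with two types of sizes $r$ and $s$ has the function $T_rp_s$,
while a deck with a single type of size $r+s$ has the function
$p_{r+s}$. The two differ, essentially, by one application of $B$.

\begin{proposition}
  Let $r,s\ge d\ge2$ be integers and put $c=1/(4(d-1))$. Then, on the
  whole real line,
  \begin{equation}
    |T_rp_s-Bp_{r+s}|\le c\,Bp_{r+s-2}.
    \label{eqn:merge}
  \end{equation}
  \label{prop:merge}
\end{proposition}

\begin{proof}
  Fix $x$. Since $p_r(k)-p_r(k-1)=\int_0^1p_{r-1}(k-u)\,du$, we have
  \begin{equation}
    T_rp_s(x)=\int_0^1\sum_{k\in\mathbb Z}g_u(k)\,du,
    \qquad g_u(y)=p_{r-1}(y-u)\,p_s(x-y).
    \label{eqn:gu}
  \end{equation}
  The function $g_u$ vanishes outside $u<y<x$. Inside this interval, put
  $\alpha=(r-1)/(y-u)$ and $\beta=s/(x-y)$. Then
  \[
    \frac{g_u''}{g_u}=(\alpha-\beta)^2-\frac{\alpha^2}{r-1}-\frac{\beta^2}{s}
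    \ \ge\ \frac{(\alpha-\beta)^2-\alpha^2-\beta^2}{d-1}
    =-\frac{2\alpha\beta}{d-1}.
  \]
  The derivative $g_u'$ is continuous, except for an upward jump at
  $y=u$ when $r=2$. So Lemma~\ref{lem:trap} applies with
  \[
    h(y)=\frac{2}{d-1}\,p_{r-2}(y-u)\,p_{s-1}(x-y).
  \]
  The beta integral $\int p_i(y-u)p_j(x-y)\,dy=p_{i+j+1}(x-u)$ evaluates
  both $\int g_u$ and $\int h$, and we get
  \[
    \Big|\sum_kg_u(k)-p_{r+s}(x-u)\Big|\le c\,p_{r+s-2}(x-u).
  \]
  Integrate over $0\le u\le1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The `rule of thumb'}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:rule}

After $m-1$ mergers, $N_D$ turns into $B^{m-1}p_n$, and the individual
$D_i$ have disappeared. This is the main term of the rule. Indeed,
$Bp_j(x)=p_{j+1}(x)-p_{j+1}(x-1)$, so $B^{m-1}p_n$ is the $(m-1)$st
backward difference of $p_{n+m-1}$. Comparing with \eqref{eqn:rho},
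\begin{equation}
  \rho(a)=n!\,a^{-n}B^{m-1}p_n(a)\qquad(a\ge m).
  \label{eqn:main}
\end{equation}

\begin{theorem}
  Suppose that $D_i\ge d\ge2$ for $1\le i\le m$. Then, for every integer
  $a\ge1$, we have $\SEP(a)=1-(1+\eta)\rho(a)$ for a real number $\eta$
  with
  \[
    |\eta|\le\Big(1+\frac{n^2}{4(d-1)(a-m+1)^2}\Big)^{m-1}-1 ,
  \]
  where the right side is read as $+\infty$ if $a=m-1$. In particular,
  \eqref{eqn:old} holds when $d\ge3$.
  \label{thm:rule}
\end{theorem}

\begin{proof}
  Keep $c=1/(4(d-1))$. We show by induction on $m$ that, for all real
  $x>m-1$ and all $\lambda\ge1+cn^2/(x-m+1)^2$,
  \begin{equation}
    |N_D(x)-B^{m-1}p_n(x)|\le(\lambda^{m-1}-1)\,B^{m-1}p_n(x).
    \label{eqn:claim}
  \end{equation}
  For $m=1$ both sides vanish. For $m\ge2$, consider the decks
  \[
    D'=(D_1,\ldots,D_{m-2},\,D_{m-1}+D_m),\qquad
    D''=(D_1,\ldots,D_{m-2},\,D_{m-1}+D_m-2).
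  \]
  The operators $T_r$ are linear, preserve inequalities and commute with
  $B$. Applying $T_{D_1}\cdots T_{D_{m-2}}$ to \eqref{eqn:merge}, with
  $r=D_{m-1}$ and $s=D_m$, therefore gives
  \[
    |N_D-BN_{D'}|\le c\,BN_{D''}.
  \]
  Both new decks have at most $n$ cards and $m-1$ types, each of size at
  least $d$. Also $(x-u)-(m-2)\ge x-m+1$ for $0\le u\le1$. So the
  induction hypothesis applies to them at $x-u$, with the same
  $\lambda$. Integrating over $u$,
  \begin{align*}
    |BN_{D'}(x)-B^{m-1}p_n(x)|&\le(\lambda^{m-2}-1)\,B^{m-1}p_n(x),\\
    c\,BN_{D''}(x)\le\lambda^{m-2}c\,B^{m-1}p_{n-2}(x)
    &\le\lambda^{m-2}(\lambda-1)\,B^{m-1}p_n(x).
  \end{align*}
  The last inequality holds because $B^{m-1}$ averages over points
  $y\ge x-m+1$, where
  $c\,p_{n-2}(y)\le c(n/y)^2p_n(y)\le(\lambda-1)p_n(y)$. Adding the two
  lines proves \eqref{eqn:claim}.

  For $a\ge m$, the theorem is \eqref{eqn:claim} at $x=a$, combined with
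  Proposition~\ref{prop:count} and \eqref{eqn:main}. For $a<m$ there are
  no strict markings, so $\SEP(a)=1$ and we take $\eta=-1$. This is
  within the bound, since $|a-m+1|<m\le n/d$ and $cd^2\ge1$.
\end{proof}

\begin{remark}
  Let $V_1,\ldots,V_{m-1}$ be independent and uniform on $[0,1]$. Then
  \eqref{eqn:main} says that
  \[
    \rho(a)=\mathbb E\Big(1-\frac{V_1+\cdots+V_{m-1}}{a}\Big)^n .
  \]
  Informally, each boundary between two types wastes a uniformly random
  fraction of one packet, wherever in the deck that boundary lies.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Why the rule is so accurate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:accuracy}

The tables in \cite{ADS2009,ADS2011} show far better agreement than
\eqref{eqn:old} guarantees. A generating function heuristic given there
suggests that the error should decay like a power of $a$ that grows with
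$d$. Combining the Poisson summation of \cite{ADS2011} with the
induction above gives a bound of this kind.

\begin{proposition}
  If $D_i\ge d\ge2$ for all $i$ and $a\ge m$, then the number $\eta$ in
  Theorem~\ref{thm:rule} also satisfies
  \[
    |\eta|\le\bigg(1+2\zeta(d)\Big(\frac{n}{\pi(a-m+1)}\Big)^d\bigg)^{m-1}-1 .
  \]
  \label{prop:high}
\end{proposition}

\begin{proof}
  Let $g_u$ be as in \eqref{eqn:gu}, with $r,s\ge d$ and $x>u$. By the
  Leibniz rule, the measure $g_u^{(d)}$ is a signed sum of $2^d$ terms
  $p_{r-1-i}(y-u)\,p_{s-d+i}(x-y)$ with $0\le i\le d$, where $p_{-1}$
  means the unit mass at $0$. Each term has mass $p_{r+s-d}(x-u)$. Hence
  $|\widehat{g_u}(\ell)|\le(\pi|\ell|)^{-d}p_{r+s-d}(x-u)$ for integers
  $\ell\ne0$. Poisson summation and integration over $u$ now give
  \[
    |T_rp_s-Bp_{r+s}|\le c'\,Bp_{r+s-d},\qquad c'=2\zeta(d)\pi^{-d}.
  \]
  Use this in place of \eqref{eqn:merge} in the proof of
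  \eqref{eqn:claim}, with $\lambda\ge1+c'n^d/(x-m+1)^d$. The last type
  of $D''$ now has $D_{m-1}+D_m-d\ge d$ cards, and the final estimate
  uses $p_{n-d}(y)\le(n/y)^dp_n(y)$. The other steps are unchanged.
\end{proof}

\begin{table}[ht]
  \begin{center}
    \caption{\label{tab:bounds}Upper bounds on $|\eta|$ after $k$
      shuffles of four suits of $13$ cards.}
    \renewcommand{\arraystretch}{1.25}
    \begin{tabular}{c|cccc}
      \hline
      $k$ & 5 & 6 & 7 & 8\\ \hline
      Bound \eqref{eqn:old} & .33 & .068 & .016 & .0039\\
      Theorem~\ref{thm:rule} & .22 & .047 & .011 & .0027\\
      Proposition~\ref{prop:high} & .0041 & $2.6\times10^{-7}$ &
      $2.4\times10^{-11}$ & $2.5\times10^{-15}$\\ \hline
    \end{tabular}
  \end{center}
\end{table}

\noindent\textit{Remarks on Table~\ref{tab:bounds}.} Here $n=52$, $m=4$,
$d=13$ and $a=2^k$, and the entries are rounded up. The last row
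guarantees six decimal places from the sixth shuffle on. For large $d$,
Proposition~\ref{prop:high} is useful only when $a-m+1$ exceeds about
$n/\pi$. Below that range, Theorem~\ref{thm:rule} gives the better
bound.

\end{document}
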